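# Covering complexity in large rank: random translates without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jezernik and Špenko showed that an irreducible representation $V$ is spanned by about $(\dim V/\dim U)\log\dim V$ translates of any subspace $U\neq 0$, and raised the problem of deciding when the logarithm can be replaced by a constant. We solve this problem for simple groups of rank tending to infinity: a constant suffices exactly for tensor representations of bounded degree. For degree $k$ below roughly the square root of the rank, the optimal factor is $(1+o(1))k$, up to an additive $1/2$. The upper bound comes from a spectral estimate, which says that sums of Haar random conjugates of arbitrary positive contractions obey Marchenko–Pastur bounds with parameter $k$.

# Part 0. Introduction

## 1. Introduction

How close to general position are the translates of a subspace in an irreducible representation? The question arises in Waring problems for equivariant maps [JS26] and in projection theorems used in homogeneous dynamics [Lin25, BH25].

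Let $G$ be a connected complex reductive group and $(\pi,V)$ an irreducible representation. For a subspace $U\neq0$, let $\operatorname{diam}(V,U)$ be the least number of $G$-translates of $U$ whose sum is $V$. Following Jezernik and Špenko [JS26], the *covering complexity* of $V$ is
$$\mathsf C(V)=\max_{0\ne U\le V}\frac{\operatorname{diam}(V,U)}{\lceil \dim V/\dim U\rceil}.$$

For subspaces $W,W'$ and generic $g$ one has $\dim(W\cap gW')\le \dim W\dim W'/\dim V$, see [Lin25, BH25, JS26]. Iterating this inequality gives [JS26]
$$1\le \mathsf C(V)\le 2+\log\dim V.\tag{1.1}$$

The central problem of [JS26] is to determine where the logarithm is really present. It is shown there that $\mathsf C(V)$ has order $\log\dim V$ for $\operatorname{Sym}^k\mathbb C^{k+1}$ and $\Lambda^k\mathbb C^{2k}$. It is also shown that $\mathsf C(V)$ is bounded for the irreducible representations of $\mathrm{SL}_2$, for $\operatorname{Sym}^k\mathbb C^3$, and for the adjoint representations of $\mathrm{SL}_n$. The problem has two regimes: the group may be fixed, or its rank may grow. This paper settles the second regime for simple groups.

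Let $G$ be one of $\mathrm{SL}_n(\mathbb C)$, $\mathrm{Sp}_n(\mathbb C)$, $\mathrm{Spin}_n(\mathbb C)$, where $n\ge7$ is the dimension of the standard representation. Write the highest weight of $V$ as $\lambda=(\lambda_1,\lambda_2,\dots)$ in the usual coordinates. For $\mathrm{SL}_n$ we normalize this $n$-tuple by $\lambda_{\lceil n/2\rceil}=0$. The *degree* of $V$ is
$$k=|\lambda|=\sum_i|\lambda_i|.$$
For instance, $\operatorname{Sym}^k\mathbb C^n$ has degree $k$, adjoint representations have degree $2$, and spin representations have degree $\lfloor n/2\rfloor/2$. We always assume that $V$ is nontrivial.

**Theorem 1.1.** *There are absolute constants $c,C>0$ such that*
$$c\log\min\{n,k\}\le \mathsf C(V)\le Ck\log(2k).$$
*In particular, along any sequence of irreducible representations of simple groups of rank tending to infinity, the covering complexity is bounded if and only if the degree is bounded.*

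When the degree is small compared with the rank we find the sharp constant. Put
$$\eta=k\sqrt{\frac{\log n}{n}}.$$

**Theorem 1.2.** *There are absolute constants $c,C>0$ such that if $\eta\le c$, then*
$$(1-C\eta)\,k\le \mathsf C(V)\le(1+C\sqrt\eta)\,k+\tfrac12 .$$

*Remark.* The term $\frac12$ cannot be dropped. For $n\equiv2\pmod 4$, any two $\mathrm{SO}_n$-translates of a maximal isotropic subspace of $\mathbb C^n$ meet. So the standard representation has $k=1$ and $\mathsf C(V)\ge3/2$.

The upper bounds follow from a stronger statement: random translates not only span, they form a well-conditioned frame. Let $K$ be a maximal compact subgroup of $G$, fix a $K$-invariant inner product on $V$, and write $\tau(A)=\operatorname{tr}A/\dim V$.

**Theorem 1.3.** *There are absolute constants $c,C>0$ with the following property. Suppose $\eta\le c$. Let $P_1,\dots,P_m$ be operators on $V$ with $0\le P_i\le1$ and $s:=\sum_i\tau(P_i)\ge k$. Let $g_1,\dots,g_m$ be independent Haar random elements of $K$. Then, with probability at least $1-n^{-k}$,*
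$$\Bigl\|\sum_{i=1}^m\pi(g_i)P_i\pi(g_i)^{-1}-(s+k)\operatorname{Id}\Bigr\|\le 2\sqrt{sk}\,(1+C\eta).$$

Thus, up to a small error, the spectrum lies between $(\sqrt s-\sqrt k)^2$ and $(\sqrt s+\sqrt k)^2$. The number $m$ is arbitrary, and no structure is imposed on the $P_i$.

*Remark.* The matrix Chernoff inequality [Rud99, AW02, Tro12] gives an estimate of this kind with a multiple of $\log\dim V\asymp k\log n$ in place of $k$. For $k=1$ and fixed $m$, the limiting spectrum is given by the strong asymptotic freeness theorem of Collins and Male [CM14]. Strong convergence in higher tensor representations is proved in [BC24, MdlS24, CGvH24]. Those results concern polynomials in the $\pi(g_i)$ and do not allow an arbitrary operator on $V$ between $\pi(g_i)$ and its inverse. Sums of random product states are treated in [AHH12].

*Remark.* We do not decide whether $\mathsf C(V)$ is bounded when $G$ is fixed, which is also left open in [JS26]. Outside the range of Theorem 1.2, we do not determine the exact order of $\mathsf C(V)$.

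Let us describe the proof of Theorem 1.3. We regard the random sum as a multiplication operator on $L^2(K^m)\otimes V$. Its low moments involve only functions of low Peter–Weyl degree, and such functions behave like tensors. The argument has three steps.

1. A mixed Casimir operator $N_i$ counts, approximately, how many of the $k$ tensor factors of $V$ are contracted with the variable $g_i$. Additivity of Casimir operators bounds $\sum_iN_i$ by about $k$.
2. When no factor is contracted with $g_i$, the conjugate $\pi(g_i)P_i\pi(g_i)^{-1}$ acts on average like the scalar $\tau(P_i)$. This yields an operator inequality between that conjugate and $N_i$.
3. Summing over $i$ bounds the moments.

Part 1 carries out step 2, and Part 2 carries out steps 1 and 3. Part 3 constructs subspaces of large diameter and deduces Theorems 1.1 and 1.2.

Some ingredients are borrowed. The resolvent test operators of Section 7 are those of the norm formula for free sums, see Lehner [Leh99]. Replacing a Haar unitary by an approximate Fock space model is the idea of the path-recording method of Ma and Huang [MH24]. Lemma 4.2 is a relative of the approximate orthogonality of permutation operators [Har24]. Case 2 of Proposition 8.2 uses the Borel–Weil mechanism of [JS26].

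## 2. Notations and preliminaries

### 2.1. Constants

The letters $c,C,C_1,\dots$ and all implied constants are absolute. Inequalities between Hermitian operators are inequalities of quadratic forms. For positive definite $B$ we put $\kappa(B)=\|B\|\|B^{-1}\|\ge1$. We set $r=\lfloor n/2\rfloor$.

### 2.2. Compact forms

Spanning is a Zariski open condition and $K$ is Zariski dense in $G$. Hence $\operatorname{diam}(V,U)$ may be computed with translates by $K$.

Except in Proposition 8.2 and in the proof of Theorem 1.1, the weight $\lambda$ has integer coordinates. We then replace $K$ by $\mathrm U(n)$, the compact symplectic group, or $\mathrm{SO}(n)$, acting on $E=\mathbb C^n$. This changes neither the translates of a subspace nor the law of a random conjugate.

For a weight $\mu$ of $K$ put $|\mu|=\sum_i|\mu_i|$. The irreducible representation $V_\nu$ of highest weight $\nu$ has *degree* $|\nu|$.

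### 2.3. Tensor spaces

A *letter* is $E$ or $E^*$ if $K=\mathrm U(n)$, and is $E$ otherwise. A *tensor space of degree $d$* is a product $E_1\otimes\dots\otimes E_d$ of letters. For $S\subset\{1,\dots,d\}$ we write $E_S=\bigotimes_{l\in S}E_l$.

We use the following standard facts, see [GW09]. All degrees in them are assumed to be at most $n/5$.

- **(T1)** Every weight $\mu$ of a tensor space of degree $d$ has $|\mu|\le d$. If $|\mu|=d$, its multiplicity is at most $d!$. Every irreducible representation of degree $d$ embeds in a tensor space of degree $d$.
- **(T2)** The multiplicity of $V_{\nu'}$ in $V_\nu\otimes M$ is at most the multiplicity of the weight $\nu'-\nu$ in $M$.
- **(T3)** Every constituent of a tensor space of degree $d$ has degree congruent to $d$ modulo $2$.
- **(T4)** An irreducible representation of degree $d$ has dimension at least $(n/4)^d/d!$.

For (T3), look at the action of $-1$ when $-1\in K$. For odd orthogonal groups use Weyl's decomposition into traceless tensors. For (T4), note that $\nu$ dominates a weight with $d$ entries equal to $\pm1$ and all others zero. The Weyl orbit of this weight has at least $\binom rd$ elements.

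The *top part* $T^\circ$ of a tensor space $T$ of degree $d$ is the sum of its constituents of degree exactly $d$. By (T1) and (T2),
$$T^\circ\subset E_S^\circ\otimes E_{S^c}\quad\text{for every } S.\tag{2.1}$$

### 2.4. Casimir operators

Normalize the invariant inner product on $\operatorname{Lie}K$ so that it induces the standard one on weights. Let $(X_a)$ be an orthonormal basis. The Casimir operator $\operatorname{Cas}=-\sum_aX_a^2$ acts on $V_\nu$ by $c_\nu=\langle\nu,\nu+2\rho\rangle$. Here $2\rho_i$ equals $n+1-2i$, $n+2-2i$ and $n-2i$ in the unitary, symplectic and orthogonal cases respectively.

For unitary representations $M,M'$ put $\Omega_{M,M'}=-\sum_aX_a\otimes X_a$. This operator is additive over the tensor factors of each argument, and
$$\operatorname{Cas}_{M\otimes M'}=\operatorname{Cas}_M+\operatorname{Cas}_{M'}+2\Omega_{M,M'}.\tag{2.2}$$
On a product of two letters,
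$$\Omega=\mathrm{flip}-n\,e.\tag{2.3}$$
Here the flip is omitted if the letters differ, and $e$ is the orthogonal projection onto the invariant vectors. These form a line if the letters are dual to each other, and $e=0$ otherwise.

# Part 1. A decoupling inequality

This part proves the following inequality. An operator $B$ on $V$ is identified with $1\otimes B$.

**Theorem A.** *Let $M$ be irreducible of degree $d$, with $d+k\le n/5$. Put $\delta=k(d+k)/n$ and*
$$N=\tfrac1n(\Omega_{M,V}+c_\lambda).$$
*Let $\Pi_0$ be the projection onto $(M\otimes V)^K$. Then for every positive definite operator $B$ on $V$,*
$$N\ge1-\tau(B)B^{-1}-C\delta\,\kappa(B)\,(1-\Pi_0)\qquad\text{on }M\otimes V.$$

Section 3 shows that the eigenvalues of $N$ are close to nonnegative integers. Section 4 studies the eigenvalues near zero, and Section 5 combines the two.

## 3. Preparation: Casimir eigenvalues

**Lemma 3.1.** *Let $M,M'$ be irreducible of degrees $d,t$ with $d+t\le n/5$. Then $\operatorname{Cas}_{M'}=nt+O(t^2)$. Every constituent of $M\otimes M'$ has degree $d'\in\{d-t,d-t+2,\dots,d+t\}$, and $\Omega_{M,M'}$ acts on it by*
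$$\tfrac n2(d'-d-t)+O\bigl(t(d+t)\bigr).$$

*Proof.* The possible values of $d'$ are given by (T1)–(T3).

Let $\nu$ be dominant with $|\nu|\le D\le n/5$. At every index $i$ with $\nu_i\ne0$, the numbers $\nu_i$ and $\rho_i$ have the same sign, and $\bigl|n-|2\rho_i|\bigr|\le2D$. Hence, if $\nu'$ is another such weight,
$$\bigl|c_{\nu'}-c_\nu-n(|\nu'|-|\nu|)\bigr|\le4D\,|\nu'-\nu|.$$
Taking $\nu=0$ and $D=t$ gives the first assertion.

Now let $\nu$ and $\nu'$ be the highest weights of $M$ and of the constituent. Then $|\nu'-\nu|\le t$ by (T1) and (T2). Take $D=d+t$ and apply (2.2). ∎

## 4. Contractions

In this section $k\le d$ and $\delta\le\delta_0$, where $\delta_0$ is a small absolute constant. Embed $M\subset T=E_1\otimes\dots\otimes E_d$ and $V\subset T'=E'_1\otimes\dots\otimes E'_k$.

Let $\gamma_{lj}$ be the contraction of $E_l\otimes E_j'$ against a unit invariant vector, with $\gamma_{lj}=0$ if there is none. Then $\gamma_{lj}^*\gamma_{lj}$ is the projection $e$ of (2.3) on these two factors. For an injection $\sigma:\{1,\dots,k\}\to\{1,\dots,d\}$ put $\gamma_\sigma=\prod_j\gamma_{\sigma(j)j}$. Define
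$$\Theta=\sum_\sigma\gamma_\sigma^*\gamma_\sigma\qquad\text{on }T\otimes T'.$$
Let $\Theta_M$ be the compression of $\Theta$ to $M\otimes V$. Let $\Pi$ be the projection of $M\otimes V$ onto its constituents of degree $d-k$.

**Lemma 4.1.** *We have $\Theta_M\ge(1-C\delta)\Pi$.*

*Proof.* The operator $\Theta_M$ is positive and $K$-equivariant, so it commutes with $\Pi$. It therefore suffices to bound it on the range of $\Pi$.

Say that $u$ is *of level $t$* if $u\in T_1^\circ\otimes T_2^\circ$ for tensor spaces $T_1,T_2$ of degrees $d-k+t$ and $t$, and $u$ lies in the sum of the constituents of degree $d-k$. For such $u$, Lemma 3.1 gives
$$\langle u,\Omega_{T_1,T_2} u\rangle=\bigl(-nt+O(t(d+k))\bigr)\|u\|^2 .$$
By (2.3), $\Omega_{T_1,T_2}+n\sum_{l,j}\gamma_{lj}^*\gamma_{lj}$ is a sum of at most $td$ flips. Therefore
$$\sum_{l,j}\|\gamma_{lj}u\|^2\ge t\Bigl(1-\frac{C(d+k)}n\Bigr)\|u\|^2.\tag{4.1}$$

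Each $\gamma_{lj}u$ is of level $t-1$, by (2.1) and equivariance. A vector $u$ in the range of $\Pi$ is of level $k$, so we may apply (4.1) for $t=k,k-1,\dots,1$. Each $\sigma$ arises from $k!$ orderings of its contractions. Thus
$$k!\sum_\sigma\|\gamma_\sigma u\|^2\ge k!\Bigl(1-\frac{C(d+k)}n\Bigr)^k\|u\|^2\ge k!\,(1-C\delta)\|u\|^2. \qquad∎$$

For a $k$-element set $S\subset\{1,\dots,d\}$, let $\Pi_S$ be the projection of $T\otimes V$ onto $(E_S\otimes V)^K\otimes E_{S^c}$.

**Lemma 4.2.** *Let $B$ be an operator on $V$. Then $\Pi_SB\Pi_S=\tau(B)\Pi_S$. If $|S\setminus S'|=j\ge1$, then*
$$\|\Pi_SB\Pi_{S'}\|\le(j!)^2(4/n)^j\,\|B\|.$$

*Proof.* Between invariant vectors, $B$ may be replaced by its average over $K$. By Schur's lemma this average is $\tau(B)$, which proves the first claim.

Put $I=S\cap S'$, $J=S\setminus S'$ and $J'=S'\setminus S$. The factors outside $S\cup S'$ play no role. The operators $\Pi_S$, $B$ and $\Pi_{S'}$ preserve any orthogonal decomposition of $E_I$ into irreducibles. So we may replace $E_I$ by a single $V_\mu$ with $|\mu|\le k-j$, and work on
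$$E_J\otimes Y\otimes E_{J'},\qquad Y=V_\mu\otimes V .$$

Let $(\varphi_a)$ and $(\psi_b)$ be orthonormal bases of $(E_J\otimes Y)^K$ and $(Y\otimes E_{J'})^K$. The number of the $\varphi_a$ is the multiplicity of $V^*$ in $V_\mu\otimes E_J$. Since $V^*$ has degree $k$, this is at most $j!$ by (T2) and (T1). The same facts show that $\varphi_a\in E_J^\circ\otimes Y$.

The reduced density operator of $\varphi_a$ on $E_J$ is $K$-equivariant, has trace one, and is supported on $E_J^\circ$. By (T4) its norm is at most $\beta:=j!\,(4/n)^j$. Equivalently, for each unit vector $x\in E_J$, the partial inner product $\varphi_a[x]\in Y$ has norm at most $\sqrt\beta$. The same statements hold for the $\psi_b$.

For unit vectors $x\in E_J$ and $y\in E_{J'}$ we obtain
$$\bigl|\langle\varphi_a\otimes y,\,B(x\otimes\psi_b)\rangle\bigr|=\bigl|\langle\varphi_a[x],B\psi_b[y]\rangle\bigr|\le\beta\|B\|.$$
So $\Pi_SB\Pi_{S'}$ is a block matrix with at most $j!$ rows and $j!$ columns of blocks, each of norm at most $\beta\|B\|$. ∎

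**Lemma 4.3.** *For positive definite $B$ we have $\Theta_M\le\bigl(\tau(B)+C\delta\|B\|\bigr)B^{-1}$.*

*Proof.* Let $\Theta_S$ be the sum of $\gamma_\sigma^*\gamma_\sigma$ over the injections with image $S$. On $E_S\otimes T'$ it is a sum of projections onto invariant unit vectors. These vectors are obtained from one another by permuting the factors of $T'$. Two of them that differ by a permutation with $z$ cycles have inner product of modulus $n^{z-k}$. Bounding their Gram matrix by its row sums gives
$$\|\Theta_S\|\le\prod_{i<k}(1+i/n)\le e^{\delta}.$$

The projection $T'\to V$ is equivariant. Hence the compression of $\Theta_S$ to $T\otimes V$ has range inside that of $\Pi_S$, and so it is at most $e^\delta\Pi_S$.

Next, $B^{1/2}(\sum_S\Pi_S)B^{1/2}$ has the same norm as the block matrix $(\Pi_SB\Pi_{S'})_{S,S'}$. For each $S$ there are at most $(kd)^j/(j!)^2$ sets $S'$ with $|S\setminus S'|=j$. By Lemma 4.2 and the row sum bound, this norm is at most
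$$\tau(B)+\|B\|\sum_{j\ge1}(4kd/n)^j\le\tau(B)+8\delta\|B\|.$$
Thus $\sum_S\Pi_S\le(\tau(B)+8\delta\|B\|)B^{-1}$ on $T\otimes V$. Compressing to $M\otimes V$ finishes the proof. ∎

## 5. Proof of Theorem A

As above, let $\Pi$ be the projection onto the constituents of degree $d-k$, so that $\Pi=0$ if $d<k$. By Lemma 3.1, $N$ acts on a constituent of degree $d'$ by $\frac12(d'-d+k)+O(\delta)$. The main term is a nonnegative integer, and it vanishes exactly on the range of $\Pi$. Hence
$$N\ge1-\Pi-C_1\delta.\tag{5.1}$$

Suppose first that $M\cong V^*$. Then $\Pi=\Pi_0$, and $N$ vanishes on the invariants by (2.2). So $N\ge(1-C_1\delta)(1-\Pi_0)$. Schur's lemma gives $\Pi_0B\Pi_0=\tau(B)\Pi_0$, which implies $\Pi_0\le\tau(B)B^{-1}$. The theorem follows in this case.

Otherwise $\Pi_0=0$. If $d<k$, then (5.1) already gives the claim. If $\delta>\delta_0$, then (5.1) gives $N\ge1-(C_1+\delta_0^{-1})\delta$, which also suffices. In the remaining case, Lemmas 4.1 and 4.3 give
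$$\Pi\le\tau(B)B^{-1}+C\delta\,\kappa(B),$$
and we conclude by (5.1). ∎

# Part 2. The spectrum of a sum of random conjugates

The goal of this part is Theorem 1.3. We first sum Theorem A over the variables $g_1,\dots,g_m$, and then apply the moment method.

## 6. Functions of low degree

Let $\mathcal H=L^2(K^m)\otimes V$, viewed as a space of $V$-valued functions. By the Peter–Weyl theorem, $\mathcal H$ is an orthogonal sum of components indexed by tuples $(\nu_1,\dots,\nu_m)$ of dominant weights. Let $\mathcal H_q$ be the sum of the components with
$$\sum_i|\nu_i|\le2kq\qquad\text{and}\qquad\#\{i:\nu_i\ne0\}\le q .$$

For an operator $A$ on $V$, let $A^{(i)}$ be multiplication by $\pi(g_i)A\pi(g_i)^{-1}$ on $\mathcal H$. Its entries are matrix coefficients of $V\otimes V^*$ in the single variable $g_i$. Hence
$$A^{(i)}\mathcal H_q\subset\mathcal H_{q+1}.\tag{6.1}$$

**Proposition 6.1.** *Let $q\ge1$ satisfy $4kq\le n/5$. Let $B_1,\dots,B_m$ be positive definite operators on $V$ with $\kappa(B_i)\le\kappa$. Then every unit vector $F\in\mathcal H_q$ satisfies*
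$$\sum_{i=1}^m\Bigl\langle F,\bigl(1-\tau(B_i)B_i^{-1}\bigr)^{(i)}F\Bigr\rangle\le k+C\kappa\,\frac{k^2q}n .$$

*Proof.* Let $L_i$ and $R_i$ be the left and right regular representations of $K$ in the $i$-th variable. They have the same Casimir operator $\Delta_i$. Put
$$N_i=-\tfrac1n\,\Omega_{L_i,V}.$$

*Step 1: an upper bound for $\sum_iN_i$.* Let $L$ be the diagonal left action on $L^2(K^m)$. By additivity, $\sum_iN_i=-\frac1n\Omega_{L,V}$. The constituents of $L$ that occur in $\mathcal H_q$ have degree at most $2kq$. So Lemma 3.1 gives
$$\sum_i\langle F,N_iF\rangle\le k+Ck^2q/n.\tag{6.2}$$

*Step 2: a change of frame.* Define a unitary operator on $\mathcal H$ by $(\mathcal U_iF)(g)=\pi(g_i)^{-1}F(g)$. Conjugation by $\mathcal U_i$ has the following effect:
$$A^{(i)}\mapsto A,\qquad L_i\otimes\pi\mapsto L_i\otimes1,\qquad R_i\otimes1\mapsto R_i\otimes\pi .$$
By (2.2), $2nN_i=\Delta_i+c_\lambda-\operatorname{Cas}_{L_i\otimes\pi}$. Therefore
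$$\mathcal U_iN_i\,\mathcal U_i^{-1}=\frac{\operatorname{Cas}_{R_i\otimes\pi}+c_\lambda-\Delta_i}{2n}=\frac{\Omega_{R_i,V}+c_\lambda}n .$$
On $M\otimes V$, where $M$ is an irreducible summand of $R_i$, this is the operator $N$ of Theorem A.

*Step 3: a lower bound for each $N_i$.* Let $D_i$ be the operator that multiplies the component $(\nu_1,\dots,\nu_m)$ by $|\nu_i|$. Then $\mathcal U_i^{-1}D_i\mathcal U_i$ multiplies each constituent of $L_i\otimes\pi$ by its degree. It commutes with $D_i$, and by (T2) it is at most $D_i+k$ on $\mathcal H_q$. In particular $\mathcal U_iF$ involves only summands $M$ of degree at most $2kq+k$, so Theorem A applies to all of them.

Let $F_i'$ be $F$ minus its average over $g_i$. Then $\mathcal U_iF'_i$ is the component of $\mathcal U_iF$ orthogonal to the $(R_i\otimes\pi)$-invariants. Theorem A now yields
$$\langle F,N_iF\rangle\ge\Bigl\langle F,\bigl(1-\tau(B_i)B_i^{-1}\bigr)^{(i)}F\Bigr\rangle-C\kappa\,\frac kn\,\bigl\langle F_i',(D_i+2k)F_i'\bigr\rangle .$$
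By the definition of $\mathcal H_q$,
$$\sum_i\bigl\langle F_i',(D_i+2k)F_i'\bigr\rangle\le 2kq+2kq.$$
Sum over $i$ and compare with (6.2). ∎

## 7. Proof of Theorem 1.3

Let $q=\lceil\sqrt{n\log n}\,\rceil$. Then $kq/n\le2\eta$ and $(k\log n)/q\le\eta$. If $c$ is small, Proposition 6.1 applies with this $q$. Put $\mathcal T=\sum_iP_i^{(i)}$, and let $F\in\mathcal H_q$ be a unit vector.

*The lower edge.* Suppose $s>k$. Take $\theta=\sqrt k/(\sqrt s-\sqrt k)$ and $B_i=(1+\theta P_i)^{-1}$, so that $\kappa(B_i)\le1+\theta$. By convexity, $\tau(B_i)\le1-\frac\theta{1+\theta}\tau(P_i)\le 1$. Hence
$$1-\tau(B_i)B_i^{-1}\ge\frac\theta{1+\theta}\,\tau(P_i)-\theta P_i .$$
Proposition 6.1 gives
$$\langle F,\mathcal TF\rangle\ge\frac s{1+\theta}-\frac k\theta-C\,\frac{1+\theta}\theta\,k\eta=(\sqrt s-\sqrt k)^2-C\eta\sqrt{sk}.$$
For $s=k$ the final bound holds because $\mathcal T\ge0$.

*The upper edge.* Take $\theta=\sqrt k/(\sqrt s+\sqrt k)\le\frac12$ and $B_i=(1-\theta P_i)^{-1}$, so that $\kappa(B_i)\le2$. Now $1\le\tau(B_i)\le1+\frac\theta{1-\theta}\tau(P_i)$. Hence
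$$1-\tau(B_i)B_i^{-1}\ge\theta P_i-\frac\theta{1-\theta}\,\tau(P_i).$$
Proposition 6.1 gives
$$\langle F,\mathcal TF\rangle\le\frac s{1-\theta}+\frac k\theta+\frac{Ck\eta}\theta\le(\sqrt s+\sqrt k)^2+2C\eta\sqrt{sk}.$$

*Moments.* Put $X=\mathcal T-(s+k)$. We have shown that the compression of $X$ to $\mathcal H_q$ has norm at most
$$\varrho:=2\sqrt{sk}\,(1+C\eta).$$
A vector $v\in V$, viewed as a constant function, lies in $\mathcal H_0$. By (6.1), $X^jv\in\mathcal H_q$ for all $j\le q$. Therefore $\|X^qv\|_{\mathcal H}\le\varrho^q\|v\|$.

Summing over an orthonormal basis of $V$, and using $\dim V\le n^k$, we get
$$\mathbb E\,\|X(g)\|^{2q}\le\mathbb E\operatorname{tr}X(g)^{2q}\le n^k\varrho^{2q}.$$
By Markov's inequality, $\|X(g)\|\le n^{k/q}\varrho\le e^\eta\varrho$ with probability at least $1-n^{-k}$. ∎

# Part 3. Covering complexity

We now prove the lower bounds and complete the proofs of Theorems 1.1 and 1.2. The lower bounds rest on one observation: if any $m$ translates of a subspace $W$ by elements of $K$ have a common nonzero vector, then $\operatorname{diam}(V,W^\perp)>m$.

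## 8. Subspaces with large diameter

### 8.1. Small degree

**Proposition 8.1.** *Suppose that $\lambda$ has integer coordinates, $n\ge10$ and $k\le n/5$. Then $\mathsf C(V)\ge k(1-68k/n)$.*

*Proof.* Call a subspace of $E$ *admissible* if it is stable under the real structure (orthogonal case) or the quaternionic structure (symplectic case). In the unitary case every subspace is admissible. The group $K$ is transitive on the admissible subspaces of a given dimension.

Let $A$ be a minimal nonzero admissible subspace, and let $a=\dim A\in\{1,2\}$. Embed $V$ in a tensor space of degree $k$. Let $p_j$ be the projection onto $A$ in the $j$-th factor, or onto its conjugate if that factor is $E^*$. Let $\mathcal N$ be the compression of $\sum_jp_j$ to $V$, and put $W=\ker\mathcal N$ and $U=W^\perp$.

The $K$-average of $p_j$ is $a/n$, so $\tau(\mathcal N)=ka/n$. For $j\ne j'$, the $K$-average of $p_jp_{j'}$ is a positive equivariant operator of trace $a^2$ on two letters. By (T4), its norm on the top part is at most $32a^2/n^2$. Using (2.1), we get
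$$\tau(\mathcal N^2)\le \frac{ka}n+\frac{32k^2a^2}{n^2}.$$
The Cauchy–Schwarz inequality then gives
$$\frac{\dim V}{\dim U}\le\frac{\tau(\mathcal N^2)}{\tau(\mathcal N)^2}\le\frac n{ka}+32 .$$

Since $|\lambda|=k$, a highest weight vector $v$ involves only standard weight vectors indexed by the support of $\lambda$. So $v$ is a tensor over an admissible subspace $E_0$ with $\dim E_0\le2k$.

Let $g_1,\dots,g_m\in K$ with $ma\le n-2k$. There is $h\in K$ such that $hE_0$ is orthogonal to every $g_iA$. Then $\pi(h)v\in\bigcap_i\pi(g_i)W$. Hence $\operatorname{diam}(V,U)\ge(n-2k)/a$, and
$$\mathsf C(V)\ge\frac{(n-2k)/a}{n/(ka)+33}\ge k\Bigl(1-\frac{68k}n\Bigr).\qquad∎$$

### 8.2. Arbitrary degree

Here $V$ is any irreducible representation of $G$, including those of spin type.

**Proposition 8.2.** *Let $m\ge1$ and $Q=2\cdot17^m$. Suppose $\min\{n,k\}\ge64Q^2m$. Then there is a subspace $W$ with $\dim W\le\frac12\dim V$, any $m$ translates of which have a common nonzero vector. In particular $\mathsf C(V)\ge(m+1)/2$.*

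*Proof.* For $1\le i\le r$, put $a_i=\lambda_i-\lambda_{n+1-i}$ if $G=\mathrm{SL}_n$, and $a_i=2|\lambda_i|$ otherwise. Then $a_1\ge\dots\ge a_r\ge0$. Let $R(d)=a_1+\dots+a_d$ and $A=R(r)$, so that $A\ge k$.

**Case 1: $A>Qa_1$.** We use $m$ filtrations of $V$ whose lengths grow geometrically.

For $d<r$, let $H_d$ be the element of the Cartan subalgebra with coordinates $(1^d,0,\dots,0)$, made traceless if $G=\mathrm{SL}_n$. The eigenvalues of $\operatorname{ad}H_d$ lie in $\{0,\pm1,\pm2\}$. The eigenvalues of $H_d$ on $V$ have mean zero, and the largest and the smallest differ by $R(d)$.

Let $\mathfrak g=\operatorname{Lie}G$. The trace form of $V$ is proportional to the invariant form of $\mathfrak g$. Since $\dim\mathfrak g\ge n^2/3$,
$$\tau\bigl(\pi(H_d)^2\bigr)=\frac{\langle\lambda,\lambda+2\rho\rangle\langle H_d,H_d\rangle}{\dim\mathfrak g}\le\frac{3dA(a_1+n)}{n^2}.$$
(For $\mathrm{SL}_n$ the weight $\lambda$ is projected here to coordinate sum zero, which only decreases its norm.) We have $dA\le rR(d)\le nR(d)/2$ and $a_1\le R(d)$. Therefore
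$$\tau\bigl(\pi(H_d)^2\bigr)\le\frac32R(d)^2\Bigl(\frac1n+\frac1{R(d)}\Bigr).\tag{8.1}$$

Put $\ell_j=17^j\max\{a_1,96m\}$ for $1\le j\le m$. By our assumptions $2\ell_m<A$. Let $d_j$ be minimal with $R(d_j)\ge \ell_j$, and write $R_j=R(d_j)$. Then $\ell_j\le R_j\le2\ell_j$ and $d_j<r$.

Choose $H^j=\pm H_{d_j}$ so that its largest eigenvalue on $V$ is at least $R_j/2$. Let $W_j$ be the sum of the eigenspaces of $H^j$ with eigenvalue at least $R_j/4$. By (8.1) and Chebyshev's inequality,
$$\frac{\dim W_j}{\dim V}\le24\Bigl(\frac1n+\frac1{R_j}\Bigr)\le\frac1{2m}.$$
So $W=\sum_jW_j$ has dimension at most $\frac12\dim V$.

Let $\mathfrak n_j$ be the sum of the positive eigenspaces of $\operatorname{ad}H^j$. Any product of more than $R_j$ elements of $\mathfrak n_j$ kills $V$. Since $V$ is irreducible, the vectors killed by $\mathfrak n_j$ form the top eigenspace of $H^j$.

Now fix $g_1,\dots,g_m\in G$ and any $v_{m+1}\ne0$. For $j=m,\dots,1$ in turn, apply elements of $\operatorname{Ad}(g_j)\mathfrak n_j$ to $v_{j+1}$ for as long as the result can be kept nonzero. After at most $R_j$ steps we reach $v_j\ne0$ such that $\pi(g_j)^{-1}v_j$ lies in the top eigenspace of $H^j$.

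The final vector $v_1$ is obtained from $v_j$ by applying at most $\sum_{i<j}R_i\le \ell_j/8$ elements of $\mathfrak g$. Each element of $\mathfrak g$ lowers eigenvalues of $H^j$ by at most $2$. So $\pi(g_j)^{-1}v_1$ involves only eigenvalues that are at least $R_j/2-\ell_j/4\ge R_j/4$. Thus $v_1\in\pi(g_j)W_j\subset\pi(g_j)W$ for every $j$.

**Case 2: $A\le Qa_1$.** Here $a_1\ge64Qm$, and we also have $r\ge16Qm$.

Since $a_{2Q}\le A/(2Q)\le a_1/2$, some $i<2Q$ satisfies $a_i-a_{i+1}\ge a_1/(4Q)$. Hence the coefficient of some fundamental weight $\omega$ in $\lambda$ is at least $a_1/(8Q)$. Put $t=\lceil(a_1+n)/r\rceil$. Then
$$mt\le\frac{ma_1}r+4m\le\frac{a_1}{8Q},$$
so $\lambda-mt\omega$ is dominant.

By the Borel–Weil theorem, $\bigoplus_\mu V_\mu$ is a graded integral domain on which $G$ acts by automorphisms. Choose $0\ne f\in V_\omega$ and let $W=f^tV_{\lambda-t\omega}\subset V$. For any $0\neq h\in V_{\lambda-mt\omega}$, the nonzero vector $h\prod_{i\le m}(g_if)^t$ lies in every $\pi(g_i)W$.

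It remains to bound $\dim W$. At least $r$ positive coroots $\alpha^\vee$ satisfy $\langle\omega,\alpha^\vee\rangle\ge1$, and all of them satisfy $\langle\lambda+\rho,\alpha^\vee\rangle\le a_1+n$. The Weyl dimension formula gives
$$\frac{\dim W}{\dim V}=\prod_{\alpha>0}\Bigl(1-\frac{t\langle\omega,\alpha^\vee\rangle}{\langle\lambda+\rho,\alpha^\vee\rangle}\Bigr)\le\exp\Bigl(-\frac{tr}{a_1+n}\Bigr)\le e^{-1}.\qquad∎$$

## 9. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.2.* If $c$ is small, then $n\ge10$ and $k<\min\{n/5,r/2\}$. In particular $\lambda$ has integer coordinates, and the lower bound follows from Proposition 8.1.

For the upper bound, let $U$ be a proper nonzero subspace and put $\alpha=\dim U/\dim V$. Apply Theorem 1.3 with every $P_i$ equal to the orthogonal projection onto $U$, and with
$$m=\bigl\lceil(1+C_2\sqrt\eta)\,k/\alpha\bigr\rceil .$$
Then $s=m\alpha\ge(1+C_2\sqrt\eta)k$. For $C_2$ large and $c$ small, this implies $s+k>2\sqrt{sk}\,(1+C\eta)$.

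So with positive probability the sum of the projections onto the $\pi(g_i)U$ is invertible, and these subspaces span $V$. Since $\lceil1/\alpha\rceil\ge2$, we conclude that
$$\frac{\operatorname{diam}(V,U)}{\lceil1/\alpha\rceil}\le(1+C_2\sqrt\eta)\,k+\frac12.\qquad∎$$

*Proof of Theorem 1.1.* The threshold $64Q^2m$ in Proposition 8.2 is at most $e^{Cm}$. Together with $\mathsf C(V)\ge1$, this gives the lower bound.

If $\eta\le c$, the upper bound follows from Theorem 1.2. Otherwise $n\le c^{-2}k^2\log n$, and so $\log n\le C\log(2k)$.

In that case we bound $\dim V$ directly. If $\lambda$ has integer coordinates, then $\dim V\le n^k$. If not, then $k\ge r/2$, and $V$ embeds in the product of a spin representation with a tensor space of degree $k-r/2$. In both cases $\dim V\le(4n)^k$. Now (1.1) gives $\mathsf C(V)\le Ck\log(2k)$.

Finally, every simple group of rank greater than $8$ is a quotient of one of our groups $G$ by a central subgroup. The last assertion of the theorem therefore follows from the two bounds. ∎

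## References

[AW02] R. Ahlswede and A. Winter, *Strong converse for identification via quantum channels*, IEEE Trans. Inform. Theory 48 (2002).

[AHH12] A. Ambainis, A. W. Harrow and M. B. Hastings, *Random tensor theory: extending random matrix theory to mixtures of random product states*, Comm. Math. Phys. 310 (2012).

[BH25] T. Bénard and W. He, *Effective equidistribution of random walks on simple homogeneous spaces*, preprint, 2025.

[BC24] C. Bordenave and B. Collins, *Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations*, Invent. Math. 237 (2024).

[CGvH24] C.-F. Chen, J. Garza-Vargas and R. van Handel, *A new approach to strong convergence II. The classical ensembles*, preprint, 2024.

[CM14] B. Collins and C. Male, *The strong asymptotic freeness of Haar and deterministic matrices*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

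[GW09] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*, Grad. Texts in Math. 255, Springer, 2009.

[Har24] A. W. Harrow, *Approximate orthogonality of permutation operators, with application to quantum information*, Lett. Math. Phys. 114 (2024).

[JS26] U. Jezernik and Š. Špenko, *Additive diameters and covering complexity of irreducible representations*, arXiv:2609.03882.

[Leh99] F. Lehner, *Computing norms of free operators with matrix coefficients*, Amer. J. Math. 121 (1999).

[Lin25] Z. Lin, *Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups*, arXiv:2511.15696.

[MH24] F. Ma and H.-Y. Huang, *How to construct random unitaries*, preprint, 2024.

[MdlS24] M. Magee and M. de la Salle, *Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations*, preprint, 2024.

[Rud99] M. Rudelson, *Random vectors in the isotropic position*, J. Funct. Anal. 164 (1999).

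[Tro12] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
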